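\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{A Parity Argument for Monochromatic Equilateral Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that every coloring of $\mathbb{R}^{n}$ with at most
\[
\tfrac{1}{3}\cdot2^{n/30}=(1.0233\ldots+o(1))^{n}
\]
colors contains a monochromatic unit equilateral triangle. This implies
Naslund's theorem, in which the base is $1.01446\ldots$. The argument is
self-contained, and uses only the pigeonhole principle and a double count
modulo $2$.
\end{abstract}

\maketitle

\section{Introduction}

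Write $\chi(\mathbb{R}^{n})$ for the least number of colors in a coloring of
$\mathbb{R}^{n}$ that gives different colors to any two points a unit apart.
This quantity is exponential in $n$. The upper bound $(3+o(1))^{n}$ goes back
to Larman and Rogers \cite{LR}, and the lower bound $(1.207\ldots+o(1))^{n}$
to Frankl and Wilson \cite{FW}. Raigorodskii \cite{Rai} raised the latter base
to $1.239\ldots$, and recent improvements on both sides are described in
\cite[Section 5]{AKKR} and \cite{Dav}.

Let $\chi_{\Delta}(\mathbb{R}^{n})$ be the least number of colors when we ask
only that no equilateral triangle of side $1$ has all three vertices of one
color. Frankl and R\"odl \cite{FR} showed that this too is exponential in $n$.
By combining the slice rank method with an estimate for gaps between primes,
Naslund \cite[Theorem 1]{Nas} obtained
\begin{equation}\label{eq:naslund}
\chi_{\Delta}(\mathbb{R}^{n})>(1.01446\ldots+o(1))^{n}.
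\end{equation}
Kupavskii, Sagdeev and Zakharov \cite{KSZ} then found a short reduction from
triangles to pairs of points, which gives the base $1.0742\ldots$, and
Akhiiarov, Koshelev, Kupavskii and Raigorodskii \cite[Section 5.7]{AKKR}
reached $1.0939$ with a stronger bound for pairs. Our aim is a proof of
\eqref{eq:naslund} that is as simple as possible, and we establish the
following bound from first principles:

\begin{thm}\label{thm:main}
For every $n\geq1$,
\[
\chi_{\Delta}(\mathbb{R}^{n})>\tfrac{1}{3}\cdot2^{n/30}.
\]
\end{thm}

Since $2^{1/30}>1+\frac{\ln2}{30}>1.023$, this implies \eqref{eq:naslund}.

The closest earlier argument is that of \cite{KSZ}, and we take our geometry
from it: three orthogonal steps of equal length from a common point end at the
vertices of an equilateral triangle. In \cite{KSZ} such an \emph{orthogonal
star} is found in three stages. A theorem proved by the polynomial method
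supplies a unit distance graph with exponentially small independence ratio, a
lemma on independence numbers embeds trees in a union of graphs, and that lemma
is applied to a Cartesian power. Here these stages are replaced by a single
parity argument. By pigeonhole, a large color class contains what we call an
even cover, and \emph{every} point of an even cover is the center of an
orthogonal star. No theorem about pairs is invoked, and we need no rank bound,
no information about the distribution of primes, and no asymptotic estimate or
optimization.

The arithmetic, namely counting the $(q-1)$-element subsets of
$(2q-1)$-element sets for a prime power $q$, comes from the inclusion matrix
argument of Frankl and Wilson \cite{FW}. The inequality in Theorem
\ref{thm:main} can also be deduced from their theorem together with
\cite[Lemma 2]{KSZ}, so the contribution of this note is the direct proof, and
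not the bound.

\section{Even Covers}

We will use two standard facts about parity, and we include their proofs. The
first concerns the following notion, a version modulo $2$ of the null designs
studied by Frankl and Pach \cite{FP}.

\begin{defn}
Let $S$ and $T$ be finite sets, and suppose that each $x\in S$ has been
assigned some elements of $T$, called its \emph{faces}. A non-empty set
$B\subset S$ is an \emph{even cover} if each element of $T$ is a face of an
even number, possibly zero, of members of $B$.
\end{defn}

\begin{lem}\label{lem:cover}
Every $A\subset S$ with $|A|>|T|$ contains an even cover.
\end{lem}

\begin{proof}
For each $C\subset A$, record which elements of $T$ are faces of an odd number
of members of $C$. As $2^{|A|}>2^{|T|}$, two different subsets of $A$ have the
same record. Their symmetric difference is an even cover.
\end{proof}

The second fact is a special case of Lucas's theorem.

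\begin{lem}\label{lem:binomial}
Let $q$ be a power of $2$, and let $0\leq t\leq2q-1$. Then $\binom{t}{q-1}$ is
odd if and only if $t=q-1$ or $t=2q-1$.
\end{lem}

\begin{proof}
For $t<q$ the coefficient is $1$ if $t=q-1$ and $0$ otherwise. For $t\geq q$
we have $(1+z)^{t}\equiv(1+z^{q})(1+z)^{t-q}\pmod 2$, so $\binom{t}{q-1}$ has
the same parity as $\binom{t-q}{q-1}$, to which the first case applies.
\end{proof}

\section{Main Result}

Let $q$ be a power of $2$, let $V$ be the family of $(2q-1)$-element subsets
of $\{1,\dots,5q\}$, and put $S=V\times V\times V$. Identifying sets with
their indicator vectors, we regard $S$ as a subset of $\{0,1\}^{15q}$, with
the coordinates divided into three blocks of length $5q$. Theorem
\ref{thm:main} is a consequence of the following density statement.

\begin{prop}\label{prop:density}
Every $A\subset S$ with $|A|\geq3\cdot2^{-q}|S|$ contains an equilateral
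triangle of side $2\sqrt{q}$.
\end{prop}

\begin{proof}
A \emph{face} of $(X_{1},X_{2},X_{3})\in S$ will be any triple obtained by
replacing one of the $X_{i}$ with one of its $(q-1)$-element subsets. The set
$T$ of all faces has $3\binom{5q}{q-1}|V|^{2}$ elements, so
\[
\frac{|T|}{|S|}=3\cdot\frac{\binom{5q}{q-1}}{\binom{5q}{2q-1}}
=3\prod_{j=0}^{q-1}\frac{2q-1-j}{4q+1-j}<3\cdot2^{-q}.
\]
By Lemma \ref{lem:cover}, $A$ contains an even cover $B$. Fix any point
$x=(X_{1},X_{2},X_{3})$ of $B$.

For each $(q-1)$-element set $Z\subset X_{1}$, the triple $(Z,X_{2},X_{3})$ is
a face of an even number of members of $B$. These members are exactly the
triples $(Y,X_{2},X_{3})\in B$ with $Z\subset Y$. Summing over $Z$ gives
\[
\sum_{Y:\ (Y,X_{2},X_{3})\in B}\binom{|X_{1}\cap Y|}{q-1}\equiv0\pmod 2.
\]
By Lemma \ref{lem:binomial} the term $Y=X_{1}$ is odd. Hence so is the term of
some $Y_{1}\neq X_{1}$, and the same lemma forces $|X_{1}\cap Y_{1}|=q-1$.
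Repeating this in the second and third blocks, with the same $x$, we find three
points
\[
y_{1}=(Y_{1},X_{2},X_{3}),\qquad y_{2}=(X_{1},Y_{2},X_{3}),\qquad
y_{3}=(X_{1},X_{2},Y_{3})
\]
of $B$ with $|X_{i}\cap Y_{i}|=q-1$ for each $i$. Thus $y_{i}$ differs from
$x$ in exactly $2q$ coordinates, all in the $i$th block. It follows that
$\|y_{i}-y_{j}\|_{2}^{2}=4q$ whenever $i\neq j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $n<15$ the claimed lower bound is less than $1$, so assume $n\geq15$. Let
$q$ be the largest power of $2$ with $15q\leq n$. Then $q>n/30$, and
$\mathbb{R}^{n}$ contains a copy of $\frac{1}{2\sqrt{q}}S$. If
$\mathbb{R}^{n}$ is colored with at most $2^{q}/3$ colors, then at least
$3\cdot2^{-q}|S|$ points of this copy share a color. By Proposition
\ref{prop:density}, three of them form an equilateral triangle of side $1$.
Therefore
\[
\chi_{\Delta}(\mathbb{R}^{n})>\tfrac{1}{3}\cdot2^{q}>\tfrac{1}{3}\cdot2^{n/30}.
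\qedhere
\]
\end{proof}

\begin{thebibliography}{9}

\bibitem{AKKR}
A.~Akhiiarov, M.~Koshelev, A.~Kupavskii, and A.~Raigorodskii,
\emph{A polynomial method over formal power series},
arXiv:2610.39460 (2026).

\bibitem{Dav}
J.~Davies, \emph{Colouring Euclidean spaces}, arXiv:2612.00608 (2026).

\bibitem{FP}
P.~Frankl and J.~Pach, \emph{On the number of sets in a null $t$-design},
European J. Combin., 4 (1983), pp.~21--23.

\bibitem{FR}
P.~Frankl and V.~R\"odl, \emph{Forbidden intersections},
Trans. Amer. Math. Soc., 300 (1987), pp.~259--286.

\bibitem{FW}
P.~Frankl and R.~M. Wilson,
\emph{Intersection theorems with geometric consequences},
Combinatorica, 1 (1981), pp.~357--368.

\bibitem{KSZ}
A.~Kupavskii, A.~Sagdeev, and D.~Zakharov, \emph{Cutting corners},
arXiv:2211.17150 (2022).

\bibitem{LR}
D.~G. Larman and C.~A. Rogers,
\emph{The realization of distances within sets in Euclidean space},
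Mathematika, 19 (1972), pp.~1--24.

\bibitem{Nas}
E.~Naslund,
\emph{Monochromatic equilateral triangles in the unit distance graph},
Bull. Lond. Math. Soc., 52 (2020), pp.~687--692. arXiv:1909.09856.

\bibitem{Rai}
A.~M. Raigorodskii, \emph{On the chromatic number of a space},
Russian Math. Surveys, 55 (2000), pp.~351--352.

\end{thebibliography}

\end{document}
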